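\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Lat}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A Balian--Low theorem at half the classical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using winding numbers of the Zak transform at the critical Sobolev regularity, we show that the Balian--Low obstruction is much stronger on a generic lattice than on a rational one. Namely, for $d\geq2$ and a residual set of lattices $\Lambda\subset\R^{2d}$ of covolume one, no $g$ with $g\in H^{\eps}(\R^d)$ and $\hat g\in H^{1/2+\eps}(\R^d)$, $\eps>0$, generates a Gabor frame over $\Lambda$. Hence the classification of Caragea and Pfander does not extend to the case that it leaves open. We also construct lattices whose critical Sobolev exponent is exactly $1/2$.
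\end{abstract}
\maketitle

\section{Introduction}

For $z=(x,\xi)\in\R^{2d}$ put $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$. A \emph{window} $g\in L^2(\R^d)$ and a lattice $\Lambda\subset\R^{2d}$ determine the \emph{Gabor system}
\[\G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}.\]
It is a \emph{frame} with bounds $A,B>0$ if
\[A\|f\|_2^2\leq\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\leq B\|f\|_2^2\]
for all $f\in L^2(\R^d)$. We work at the critical density, that is, in the manifold $\Lat=\SL_{2d}(\R)/\SL_{2d}(\Z)$ of lattices of covolume one. Every such lattice carries an orthonormal Gabor basis \cite{bekka}, and the question is how well localized the window can be. For $p,q>0$, let $\HH_{p,q}$ be the space of all $g\in H^{p/2}(\R^d)$ with $\hat g\in H^{q/2}(\R^d)$, normed by
\[\|g\|_{p,q}^2=\int(1+|\xi|^p)|\hat g(\xi)|^2\,d\xi+\int|x|^q|g(x)|^2\,dx.\]

\begin{theorem}[Balian--Low]\label{BLT}
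If $\Lambda\in\Lat$ and $g\in\HH_{2,2}$, then $\G(g,\Lambda)$ is not a frame.
\end{theorem}

For $\Lambda=\Z^2$ this is due to Balian, Low, Coifman and Semmes (see \cite{daub}). The general case follows from \cite{ghhk} and \cite{lpv}, as observed in \cite{cp}. On the integer lattice the admissible exponents are known exactly. Existence in the next theorem was proved by Benedetto, Czaja, Gadzi\'nski and Powell \cite{bcgp}, and nonexistence on the critical line by Gautam \cite{gautam}.

\begin{theorem}\label{line}
Let $d=1$ and $1<p,q<\infty$. Some $g\in\HH_{p,q}$ generates a frame over $\Z^2$ if and only if $\frac1p+\frac1q>1$. In that case one can obtain an orthonormal basis.
\end{theorem}

To compare different lattices, define the \emph{critical exponent}
\[s(\Lambda)=\sup\{s>0:\ \G(g,\Lambda)\text{ is a frame for some }g\in\HH_{2s,2s}\},\]
with $\sup\emptyset=0$. Theorem \ref{BLT} gives $s(\Lambda)\leq1$. A lattice is \emph{symplectically rational} if the form $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-\xi'\cdot x$ takes rational values on it. Caragea and Pfander \cite{cp} recently determined, in the whole scale of modulation spaces, which windows a given lattice admits. At the critical density their result contains the following.

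\begin{theorem}\label{CP}
If $\Lambda\in\Lat$ is symplectically rational, then $s(\Lambda)=1$.
\end{theorem}

The classification in \cite{cp} leaves exactly one class of lattices open: the symplectically irrational lattices of covolume one. For $d\geq2$, these make up all of $\Lat$ apart from a meager null set. One would naturally expect Theorem \ref{CP} to hold for them too, since irrationality only helps above the critical density: there every symplectically irrational lattice admits a Schwartz window, while some rational ones do not (see \cite{cp}).

Our main result shows that this expectation is false. Let $X$ denote the Hilbert space $L^2(\R^d,(1+|x|)\,dx)$ of windows with a finite first moment.

\begin{theorem}\label{main}
Let $d\geq2$.
\begin{enumerate}
\item There is a residual set of lattices $\Lambda\in\Lat$ with the following property. If $p,q>0$, $\max(p,q)>1$ and $g\in\HH_{p,q}$, then $\G(g,\Lambda)$ is not a frame. In particular, $s(\Lambda)\leq\frac12$.
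\item If $\K$ is any compact subset of $X$, then the lattices in $\Lat$ that carry a frame with window in $\K$ form a meager set.
\end{enumerate}
\end{theorem}

Thus the forbidden region $\frac1p+\frac1q\leq1$ of Theorem \ref{line} grows to the whole complement of the unit square. By part (2), the weight $|x|^q$ may even be replaced by any prescribed weight that grows faster than $|x|$.

We prove that the exponent is sharp within the family
\[\Lambda_{M,B}=\{(k,\,Bk+M^{-T}l):k,l\in\Z^d\},\qquad M\in\SL_d(\R),\quad B\in\R^{d\times d}.\]

\begin{theorem}\label{sharp}
Let $d\geq2$.
\begin{enumerate}
\item For a residual set of pairs $(M,B)$, no window in $\HH_{p,q}$ with $p>0$ and $q>1$ generates a frame over $\Lambda_{M,B}$.
\item Every $\Lambda_{M,B}$ carries an orthonormal basis whose window lies in $\HH_{p,q}$ for all $p<1/(16d^2+5)$ and all $q<1$.
\item For a dense set of pairs $(M,B)$, the conclusion of \textup{(1)} holds, and $\Lambda_{M,B}$ carries an orthonormal basis whose window lies in $\HH_{p,q}$ for all $p,q<1$. For these pairs $s(\Lambda_{M,B})=\frac12$.
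\end{enumerate}
\end{theorem}

The windows that we construct are indicators of common fundamental domains of $\Z^d$ and $M\Z^d$. Measurable domains of this kind were found by Han and Wang \cite{hw}, and bounded ones by Grepstad and Kolountzakis \cite{gk}. The latter result shows that the hypothesis $p>0$ cannot be dropped from part (1). In turn, we find that bounded domains are generically as rough as possible.

\begin{cor}\label{tiles}
Let $d\geq2$. For a residual set of $M\in\SL_d(\R)$, a common fundamental domain $\Omega$ of $\Z^d$ and $M\Z^d$ with $\int_\Omega|x|^q\,dx<\infty$ for some $q>1$ has $\one_\Omega\notin H^s$ for every $s>0$. In particular, if $\Omega$ is bounded, its boundary has upper box dimension $d$.
\end{cor}

Let us explain how the proof relates to earlier ones. The key idea of \cite{gautam}, which develops the Coifman--Semmes argument along the lines of Brezis and Nirenberg \cite{bn}, is that critical Sobolev regularity places the Zak transform in $\VMO$. This is enough to define a winding number, and a single winding number around the unit square then gives the contradiction. We apply the same mechanism one dimension lower, where it needs only half as many derivatives. If $g\in X$, almost every slice of the Zak transform in a frequency variable lies in $H^{1/2}(\T)\subset\VMO(\T)$. We therefore obtain a whole field of winding numbers.

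There are two difficulties. A generic lattice has no suitable Zak transform, and on a rational lattice these winding numbers contradict nothing. Both are overcome by Baire's theorem, which lets us assume that windows from one compact set exist on all lattices near a rational one. We approach the rational lattice along two successive shears. Each shear imposes a linear relation on the winding numbers of the limiting window, and no integers satisfy both relations. Perturbations of the lattice were used for Balian--Low theorems by Feichtinger and Kaiblinger \cite{fk}, who change the covolume. Our shears preserve it.

Throughout, $d\geq2$. We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ when both $a\lesssim b$ and $b\lesssim a$. Matrices carry the Hilbert--Schmidt norm, and $\T=\R/\Z$.

\section{Background and preliminaries: Duality and orthonormalization}

The \emph{adjoint lattice} of $\Lambda$ is $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\Z\}$. If $\Lambda\in\Lat$, then $\Lambda^\circ\in\Lat$ and $\Lambda^{\circ\circ}=\Lambda$. The duality principle of Gabor analysis (see \cite{jl} for general lattices) states, for $\Lambda\in\Lat$, that $\G(g,\Lambda)$ is a frame with bounds $A=B=1$ if and only if $\G(g,\Lambda^\circ)$ is orthonormal. A frame of unit vectors with $A=B=1$ is an orthonormal basis, so we obtain the following standard facts.

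\begin{prop}\label{dual}
Let $\Lambda\in\Lat$. If $\G(g,\Lambda)$ is orthonormal, then $\G(g,\Lambda)$ and $\G(g,\Lambda^\circ)$ are both orthonormal bases. If $\G(g,\Lambda)$ is a frame with frame operator $S$, then $\G(S^{-1/2}g,\Lambda)$ is an orthonormal basis.
\end{prop}

Passing to $S^{-1/2}g$ costs no regularity. The next lemma is a tracial version of the perturbation bound for polar factors of matrices \cite{li}; compare also \cite{lpv}.

\begin{lemma}\label{polar}
Let $\Lambda\in\Lat$, let $\G(g,\Lambda)$ be a frame with lower bound $A$, and let $h=S^{-1/2}g$. Then for all $z\in\R^{2d}$,
\[\|\pi(z)h-h\|_2\leq A^{-1/2}\|\pi(z)g-g\|_2.\]
\end{lemma}

\noindent\textbf{Proof.} On the commutant of $\pi(\Lambda)$, which contains $S$, put $\tau(T)=\langle Th,h\rangle$. This functional is a trace, because
\[\tau(T^*T)=\sum_\lambda|\langle Th,\pi(\lambda)h\rangle|^2=\sum_\lambda|\langle\pi(\lambda)^*h,T^*h\rangle|^2=\tau(TT^*).\]
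Let $g'=\pi(z)g$ and $h'=\pi(z)h$. The frame $\G(g',\Lambda)$ has frame operator $\pi(z)S\pi(z)^*$, so $h'$ is obtained from $g'$ as $h$ is from $g$. The unitary $U$ defined by $U\pi(\lambda)h=\pi(\lambda)h'$ lies in the commutant. Hence
\begin{align*}
\re\langle g,h-h'\rangle&=\re\tau\big((1-U)^*S^{1/2}\big)\\
&=\tfrac12\tau\big((1-U)^*S^{1/2}(1-U)\big)\geq\tfrac12A^{1/2}\|h-h'\|_2^2.
\end{align*}
By symmetry, $\re\langle g',h'-h\rangle$ has the same lower bound. Adding the two inequalities gives $A^{1/2}\|h-h'\|_2^2\leq\re\langle g-g',h-h'\rangle$, and the lemma follows. \qed

\medskip
For a compact set $\K\subset X$, define
\[E(\K)=\{\Lambda\in\Lat:\ \G(g,\Lambda)\text{ is orthonormal for some }g\in\K\}.\]
Since $\langle g,\pi(z)g\rangle$ is jointly continuous in $g$ and $z$, orthonormality is preserved when the window and the lattice both converge. In particular, $E(\K)$ is closed.

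\begin{lemma}\label{compact}
For every compact $\K\subset X$ there are compact sets $\K_1,\K_2,\ldots\subset X$ such that each $\Lambda\in\Lat$ carrying a frame with window in $\K$ belongs to some $E(\K_j)$.
\end{lemma}

\noindent\textbf{Proof.} Fix $j$, and consider the unit vectors $h\in L^2$ for which there is a $g\in\K$ with
\begin{equation}\label{dom}
\|\pi(z)h-h\|_2\leq j\,\|\pi(z)g-g\|_2\qquad\text{for all }z.
\end{equation}
By Proposition \ref{dual} and Lemma \ref{polar}, it is enough to show that they form a relatively compact subset of $X$. Scaling shows that
\[\int_{|\xi|<\delta}\frac{|e^{2\pi i\xi\cdot x}-1|^2}{|\xi|^{d+1}}\,d\xi\sim\min(|x|,\delta|x|^2).\]
Squaring \eqref{dom} at $z=(0,\xi)$ and integrating therefore gives
\[\int_{|x|>1/\delta}|x||h|^2\,dx\lesssim j^2\sup_{g\in\K}\int\min(|x|,\delta|x|^2)|g|^2\,dx.\]
The right side tends to $0$ with $\delta$, by Dini's theorem. Taking $z=(x,0)$ in \eqref{dom} shows that the functions $h$ are equicontinuous under translation in $L^2$. The Kolmogorov--Riesz theorem now gives relative compactness in $L^2$, and the uniform tail bound upgrades it to $X$. \qed

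\medskip
Finally, for $g\in X$ and $a,b\in\R^d$ we set
\begin{align*}
A_g(a,b)&=\int g(t+a)\overline{g(t)}\,e^{-2\pi ib\cdot t}\,dt,\\
D_g(a,b)&=\int t\,g(t+a)\overline{g(t)}\,e^{-2\pi ib\cdot t}\,dt\in\mathbb C^d.
\end{align*}
Then $|A_g(z)|=|\langle g,\pi(z)g\rangle|$ and $\nabla_bA_g=-2\pi iD_g$. For fixed $a$, the Cauchy--Schwarz inequality shows that $D_g(a,b)$ is continuous in $(g,b)\in X\times\R^d$. Proposition \ref{dual} gives
\begin{equation}\label{zeros}
A_g=0\ \text{ on }(\Lambda\cup\Lambda^\circ)\setminus\{0\}\qquad\text{if $\Lambda\in\Lat$ and $\G(g,\Lambda)$ is orthonormal.}
\end{equation}
When two of these zeros collide, a derivative vanishes.

\begin{lemma}\label{collide}
Suppose that $g_k\to g$ in $X$, that $b_k\to b$ and $v_k\to v$ in $\R^d$, and that $0\neq t_k\to0$. If $A_{g_k}(a,b_k)=A_{g_k}(a,b_k+t_kv_k)=0$ for all $k$, then $v\cdot D_g(a,b)=0$.
\end{lemma}

\noindent\textbf{Proof.} The hypothesis gives $\int_0^1v_k\cdot D_{g_k}(a,b_k+st_kv_k)\,ds=0$. Now let $k\to\infty$. \qed

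\section{The winding numbers of the Zak transform}

We begin with the matrix form of the degree formula for $H^{1/2}$ loops. The scalar case is well known; see \cite{bn}.

\begin{lemma}\label{loop}
Let $\Phi\in H^{1/2}(\T;\mathbb C^{r\times r})$ be unitary almost everywhere. Then
\[\sum_{l\in\Z}l\,\|\hat\Phi(l)\|^2\in\Z.\]
\end{lemma}

\noindent\textbf{Proof.} Let $\Phi_\eps(y)$ be the average of $\Phi$ over the interval $I$ of length $\eps$ centered at $y$. Then $\Phi_\eps\in H^1$, and $\Phi_\eps\to\Phi$ in $H^{1/2}$. Moreover,
\[\operatorname{dist}(\Phi_\eps(y),U(r))^2\leq\frac1{\eps^2}\iint_{I\times I}\|\Phi(s)-\Phi(t)\|^2\,ds\,dt\leq\iint_{I\times I}\frac{\|\Phi(s)-\Phi(t)\|^2}{|s-t|^2}\,ds\,dt.\]
The last integral tends to $0$ uniformly in $y$; this is the embedding of $H^{1/2}$ into $\VMO$. For small $\eps$ the matrices $\Phi_\eps(y)$ thus have uniformly bounded inverses, and
\[\frac1{2\pi i}\int_\T\tr(\Phi_\eps^{-1}\Phi_\eps')\]
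is an integer, namely the winding number of $\det\Phi_\eps$. Since
\[\|\Phi_\eps^{-1}(s)-\Phi_\eps^{-1}(t)\|\lesssim\|\Phi_\eps(s)-\Phi_\eps(t)\|,\]
the inverses are bounded in $H^{1/2}$. They converge to $\Phi^*$ in $L^2$, hence weakly in $H^{1/2}$, while $\Phi_\eps'\to\Phi'$ strongly in $H^{-1/2}$. So these integers converge to $\sum_ll\|\hat\Phi(l)\|^2$. \qed

\medskip
For the rest of this section, fix $\Lambda\in\Lat$ with $\Lambda\subset\Q^{2d}$, and a positive integer $n$ such that
\begin{equation}\label{n}
n\Z^{2d}\subset\Lambda\subset n^{-1}\Z^{2d}.
\end{equation}
Note that $n\Z^{2d}\subset\Lambda^\circ$ as well.

\begin{lemma}\label{field}
Let $g\in X$, let $\G(g,\Lambda)$ be orthonormal, and let $m\in\{1,2\}$. There is an integrable function $W_m(x,y)$ on $(\R^d/n^{-1}\Z^d)\times\T^d$, independent of $y_m$, with the following properties.
\begin{enumerate}
\item $W_m(x,y)-x_m\in\Q$ for almost every $(x,y)\in\R^d\times\T^d$.
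\item If $(\mu,\nu)\in\Z^{2d}\setminus\{0\}$ and $\nu_m=0$, then the coefficient of $e^{2\pi i(n\mu\cdot x+\nu\cdot y)}$ in the Fourier series of $W_m$ is the $m$-th component of $D_g(n\nu,n\mu)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} The index of $n\Z^{2d}$ in $\Lambda$ is $r=n^{2d}$. Choose coset representatives $(a^j,b^j)$, $1\leq j\leq r$, and put $g_j=\pi(a^j,b^j)g$. The functions $\pi(n\nu,n\mu)g_j$ are then orthonormal. The set $\mathcal I=\{0,\ldots,n^2-1\}^d$ also has $r$ elements, so the Zak transforms
\[\Phi(x,y)_{\iota j}=n^{-d/2}\sum_{l\in\Z^d}g_j(x+\iota/n+nl)\,e^{2\pi il\cdot y},\qquad\iota\in\mathcal I,\]
form a square matrix. The points $\iota/n+nl$ run through $n^{-1}\Z^d$ exactly once. Hence the $\nu$-th Fourier coefficient of $(\Phi^*\Phi)_{jj'}$ in $y$ is
\[n^{-d}\sum_{t\in x+n^{-1}\Z^d}g_{j'}(t+n\nu)\overline{g_j(t)}.\]
This function of $x$ is $n^{-1}\Z^d$-periodic, with Fourier coefficients
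\[\langle\pi(-n\nu,-n\mu)g_{j'},g_j\rangle.\]
By orthonormality $\Phi^*\Phi=I$, so $\Phi$ is unitary almost everywhere.

Write $\hat\Phi(x,l)$ for the Fourier coefficients of $\Phi$ in $y$. Since $g\in X$, the sum $\sum_l|l|\,\|\hat\Phi(x,l)\|^2$ is locally integrable in $x$. Consequently, almost every slice $y_m\mapsto\Phi(x,y)$ lies in $H^{1/2}(\T)$. Lemma \ref{loop} assigns to it an integer $N_m(x,y)$. The function $N_m$ is locally integrable and independent of $y_m$, and for $\nu_m=0$ its $\nu$-th Fourier coefficient in $y$ is
\begin{equation}\label{Nhat}
\sum_{l\in\Z^d}\sum_{\iota,j}l_m\,\hat\Phi(x,l+\nu)_{\iota j}\,\overline{\hat\Phi(x,l)_{\iota j}}.
\end{equation}
We define
\[W_m=x_m+\frac1r\Big(nN_m+\sum_{\iota\in\mathcal I}\frac{\iota_m}n\Big),\]
so that (1) holds. The rows of $\Phi$ are unit vectors, which means that for each $\iota$ the sum $\sum_{l,j}\hat\Phi(x,l+\nu)_{\iota j}\overline{\hat\Phi(x,l)_{\iota j}}$ equals $1$ if $\nu=0$ and $0$ otherwise. Combining this with \eqref{Nhat}, and writing $t=x+\iota/n+nl$, we find that for $\nu_m=0$ the $\nu$-th Fourier coefficient of $W_m$ in $y$ is
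\[\frac{n^{-d}}r\sum_{j=1}^r\ \sum_{t\in x+n^{-1}\Z^d}t_m\,g_j(t+n\nu)\overline{g_j(t)}.\]
In particular, $W_m$ is $n^{-1}\Z^d$-periodic in $x$, and its $(\mu,\nu)$-th coefficient is
\[\frac1r\sum_j\int t_m\,g_j(t+n\nu)\overline{g_j(t)}\,e^{-2\pi in\mu\cdot t}\,dt.\]
By \eqref{n}, the numbers $n\nu\cdot b^j$ and $n\mu\cdot a^j$ are integers. Substituting $t\mapsto t+a^j$ therefore turns the $j$-th integral into the $m$-th component of
\[D_g(n\nu,n\mu)+a^jA_g(n\nu,n\mu).\]
The second term vanishes by \eqref{zeros}, which proves (2). \qed

\medskip
We now record the two relations that cannot hold together. For $x\in\R^d$ and $\beta\in\R$, put
\[Jx=(x_2,-x_1,0,\ldots,0),\qquad u_\beta=(1,\beta,0,\ldots,0),\qquad v_\beta=(-\beta,1,0,\ldots,0).\]

\begin{cor}\label{impossible}
No $g\in X$ for which $\G(g,\Lambda)$ is orthonormal satisfies both
\begin{align}
v_{\sqrt2}\cdot D_g(a,b)&=0\quad\text{for }(a,b)\in n\Z^{2d}\text{ with }a_1=a_2=0,\ (b_1,b_2)\neq0,\label{I}\\
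Ja\cdot D_g(a,b)&=0\quad\text{for all }(a,b)\in n\Z^{2d}.\label{II}
\end{align}
\end{cor}

\noindent\textbf{Proof.} Suppose that $g$ does. Applying \eqref{II} with $a_1=0\neq a_2$ shows that $W_1$ has no Fourier coefficients with $\nu_2\neq0$. Likewise $W_2$ has none with $\nu_1\neq0$. So neither function depends on $(y_1,y_2)$. By \eqref{I}, the function $W_2-\sqrt2\,W_1$ does not depend on $(x_1,x_2)$ either. However, it differs from $x_2-\sqrt2\,x_1$ by an element of the countable set $\Q+\sqrt2\,\Q$ almost everywhere. By Fubini's theorem, $x_2-\sqrt2\,x_1$ would take only countably many values on a subset of $\R^2$ of full measure. This is absurd. \qed

\section{The shearing argument}

For $\Lambda\in\Lat$ and $\eps,\eta,\beta\in\R$, define
\[\Lambda^{\eps,\eta,\beta}=\big\{\big(x,\ \xi+\eps Jx+\eta\,(u_\beta\cdot\xi)\,v_\beta\big):(x,\xi)\in\Lambda\big\}.\]
Since $u_\beta\cdot v_\beta=0$, this lattice again has covolume one. When $\eta=0$ we write $\Lambda^\eps$.

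\begin{prop}\label{shear}
Let $\K\subset X$ be compact, and let $\Lambda\in\Lat$ be contained in $\Q^{2d}$. For every sufficiently small $\eps>0$ there is a $\delta>0$ such that
\[\Lambda^{\eps,\eta,\beta}\notin E(\K)\qquad\text{whenever }0<\eta<\delta\text{ and }|\beta-\sqrt2|<\delta.\]
\end{prop}

\noindent\textbf{Proof.} Choose $n$ as in \eqref{n}, and suppose that the conclusion fails for a sequence of positive numbers $\eps$ tending to $0$.

First fix one such $\eps$. There are positive numbers $\eta_k\to0$, numbers $\beta_k\to\sqrt2$ and windows $g_k\in\K$ such that $\G(g_k,\Lambda_k)$ is orthonormal, where $\Lambda_k=\Lambda^{\eps,\eta_k,\beta_k}$. Along a subsequence, $g_k\to g^\eps\in\K$, and $\G(g^\eps,\Lambda^\eps)$ is orthonormal.

Let $(a,b)$ be as in \eqref{I}. Since $Ja=0$, we have
\[(a,\,b+t_kv_{\beta_k})\in\Lambda_k,\qquad t_k=\eta_k\,(u_{\beta_k}\cdot b).\]
Here $t_k\neq0$ for large $k$, because $b_1+\sqrt2\,b_2\neq0$. On the other hand, $a$ is orthogonal to $v_{\beta_k}$ and to the range of $J$. The shear therefore leaves the symplectic pairing with $(a,b)$ unchanged, and so $(a,b)\in\Lambda_k^\circ$. By \eqref{zeros}, $A_{g_k}$ vanishes at both points. Lemma \ref{collide} now shows that $g^\eps$ satisfies \eqref{I}.

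Next let $\eps\to0$. Along a subsequence, $g^\eps\to g\in\K$. The system $\G(g,\Lambda)$ is orthonormal, and $g$ still satisfies \eqref{I}. Since $J$ is antisymmetric,
\[\sigma\big((x,\xi+\eps Jx),(a,b-\eps Ja)\big)=\sigma\big((x,\xi),(a,b)\big).\]
Hence, for every nonzero $(a,b)\in n\Z^{2d}$,
\[(a,b+\eps Ja)\in\Lambda^\eps\qquad\text{and}\qquad(a,b-\eps Ja)\in(\Lambda^\eps)^\circ.\]
Again $A_{g^\eps}$ vanishes at both points, and Lemma \ref{collide} gives \eqref{II} for $g$. This contradicts Corollary \ref{impossible}. \qed

\medskip
We can now prove Theorem \ref{main}. The lattices contained in $\Q^{2d}$ are dense in $\Lat$, so Proposition \ref{shear} shows that each closed set $E(\K)$ is nowhere dense. Together with Lemma \ref{compact}, this proves part (2).

If $p>0$ and $q>1$, the unit ball of $\HH_{p,q}$ is relatively compact in $X$. Indeed, its elements are equicontinuous under translation and satisfy $\int_{|x|>R}|x||g|^2\leq R^{1-q}$. Apply Lemma \ref{compact} to the closures of these balls for $p=1/k$ and $q=1+1/k$, $k=1,2,\ldots$. We obtain a single sequence of compact sets $\K_j\subset X$ such that
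\begin{equation}\label{cover}
\begin{gathered}
\text{no lattice in }\Lat\setminus\textstyle\bigcup_jE(\K_j)\text{ carries a frame}\\
\text{with window in }\HH_{p,q}\text{ for any }p>0,\ q>1.
\end{gathered}
\end{equation}
The Fourier transform exchanges $p$ and $q$, and it acts on $\Lat$ by the homeomorphism induced by $(x,\xi)\mapsto(\xi,-x)$. This gives the case $p>1$ and completes the proof of part (1).

Theorem \ref{sharp}(1) follows in the same way, because the shears preserve the family $\Lambda_{M,B}$. Explicitly, $(\Lambda_{M,B})^{\eps,\eta,\beta}=\Lambda_{M',B'}$ with
\begin{equation}\label{param}
M'=(I-\eta\,u_\beta v_\beta^T)M,\qquad B'=(I+\eta\,v_\beta u_\beta^T)B+\eps J.
\end{equation}
Rational pairs $(M,B)$ are dense, so the closed sets
\[E_j=\{(M,B):\Lambda_{M,B}\in E(\K_j)\}\]
are nowhere dense.

\section{The construction of common fundamental domains}

Let $\Omega$ be a measurable fundamental domain of both $\Z^d$ and $M\Z^d$, up to null sets. The translates $\Omega+k$ partition $\R^d$, and on each of them the exponentials with frequencies in $Bk+M^{-T}\Z^d$ form an orthonormal basis. Therefore
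\begin{equation}\label{onb}
\G(\one_\Omega,\Lambda_{M,B})\text{ is an orthonormal basis for every }B.
\end{equation}
For $B=0$ this observation is the starting point of \cite{hw}.

\medskip
\noindent\textbf{Proof of Corollary \ref{tiles}.} The set of $M$ for which $\{M\}\times\R^{d\times d}\subset E_j$ is closed and has empty interior. The unit vectors in a ball of $\HH_{p,q}$, with $p>0$ and $q>1$, are relatively compact in $X$, and we may include the closures of countably many such sets among the $\K_j$. By \eqref{onb}, every $M$ admitting a domain with $\one_\Omega\in\HH_{p,q}$ then lies in one of these nowhere dense sets. Finally, if $\Omega$ is bounded and $\partial\Omega$ has upper box dimension less than $d$, then $|\Omega\triangle(\Omega+h)|\lesssim|h|^\kappa$ for some $\kappa>0$. This implies $\one_\Omega\in H^s$ for $s<\kappa/2$. \qed

\medskip
The characterization of Sobolev norms by differences gives the following estimate. If $0<p<1$, $\|f\|_2^2\leq\alpha$, and $\|f(\cdot+h)-f\|_2^2\leq\gamma|h|$ for all $h$, then
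\begin{equation}\label{sob}
\int|\xi|^p|\hat f|^2\,d\xi\lesssim_p\int\frac{\min(\alpha,\gamma|h|)}{|h|^{d+p}}\,dh\lesssim_p\alpha^{1-p}\gamma^p.
\end{equation}

We also use some terminology from graph theory. Let $\Gamma_1,\Gamma_2$ be subgroups of finite index in the grid $G=L^{-1}\Z^d$. Form the bipartite multigraph with vertex classes $G/\Gamma_1$ and $G/\Gamma_2$, in which each $z\in G$ is an edge joining $z+\Gamma_1$ to $z+\Gamma_2$. A \emph{matching} is then a subset of $G$ whose points are distinct modulo $\Gamma_1$ and modulo $\Gamma_2$.

The next proposition, together with \eqref{onb}, proves Theorem \ref{sharp}(2).

\begin{prop}\label{every}
For every $M\in\SL_d(\R)$, the lattices $\Z^d$ and $M\Z^d$ have a common fundamental domain $\Omega$ with $\one_\Omega\in\HH_{p,q}$ for all $p<1/(16d^2+5)$ and all $q<1$.
\end{prop}

\noindent\textbf{Proof.} Constants in this proof may depend on $d$ and $M$. Call a set a \emph{packing} if its points are distinct modulo $\Z^d$ and modulo $M\Z^d$. A packing has measure at most $1$. Put $N_k=2^{2^k}$, fix a large $k_0$, and start from $\Omega_{k_0}=\emptyset$ and $L_{k_0}=1$. We construct integers $L_k$ and packings $\Omega_k\subset\{|x|\leq N_k^2+\sqrt d\}$. Each $\Omega_k$ will be a union of disjoint open cubes of side $(1-1/N_k)/L_k$. With $F_k=\int_{\Omega_k}|x|\,dx$, we will have
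\begin{equation}\label{ind}
|\Omega_{k+1}|\geq1-\frac C{N_{k+1}},\qquad|\Omega_k\setminus\Omega_{k+1}|\leq\frac C{N_{k+1}},\qquad F_{k+1}\leq2F_k+C.
\end{equation}
In particular, $F_k\leq C2^k$.

Suppose that $\Omega_k$ is given, and write $N=N_{k+1}=N_k^2$. Apply Dirichlet's theorem to the entries of $NL_kM$. It provides a multiple $L=L_{k+1}$ of $NL_k$, with $L\leq L_kN^{4d^2+1}$, and a matrix $M'$ such that $LM'$ is integral and
\[\|M-M'\|\lesssim N^{-4}/L.\]
We work in the multigraph with $G=L^{-1}\Z^d$, $\Gamma_1=\Z^d$ and $\Gamma_2=M'\Z^d$. The \emph{cell} of $z\in G$ is the closed cube of side $1/L$ centered at $z$.

Let $Z_0$ be the set of $z\in G$ whose cells lie in $\Omega_k$. These cells cover $\Omega_k$ up to measure $O(1/N)$, and $L^{-d}\sum_{Z_0}|z|\leq F_k$ by convexity. We claim that $Z_0$ is a matching. Its points are clearly distinct modulo $\Gamma_1$. If $z,z'\in Z_0$ and $z-z'=M'j$ with $0\neq j\in\Z^d$, then $|j|\lesssim N^2$. So $z'+Mj$ lies in the cell of $z$, which is impossible because $\Omega_k$ is a packing.

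Next we find a large matching of bounded diameter. Let $P_1=G\cap[0,1)^d$ and $P_2=G\cap M'[0,1)^d$. The nonnegative function
\[\frac{\one_{P_1}*\one_{P_2}}{\max(\#P_1,\#P_2)}\]
on $G$ has sum at most $1$ over each coset of $\Gamma_1$ or $\Gamma_2$, and total sum $\min(\#P_1,\#P_2)$. The matching polytope of a bipartite multigraph is integral \cite{lp}. Hence there is a matching $P\subset P_1+P_2$ with
\[\#P\geq\min(\#P_1,\#P_2)=L^d\min(1,\det M')\geq L^d(1-CN^{-4}).\]

The symmetric difference of $P$ and $Z_0$ contains at least $\#P-\#Z_0$ vertex-disjoint augmenting paths for $Z_0$. These are paths whose edges $z_0,z_1,\ldots,z_{2s}$ lie alternately in $P$ and $Z_0$, and whose two end vertices are not covered by $Z_0$. The single edge
\[z=z_0-z_1+z_2-\cdots+z_{2s}\]
joins the same two end vertices, and $|z|\leq\sum_i|z_i|$. Let $Z_1$ be the set of edges obtained in this way. Then $Z_0\cup Z_1$ is a matching with at least $\#P$ elements, and
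\[L^{-d}\sum_{Z_1}|z|\leq L^{-d}\sum_P|z|+L^{-d}\sum_{Z_0}|z|\leq C+F_k.\]
Discard the points of $Z_1$ with $|z|>N^2$. There are at most $L^d(C+F_k)/N^2\leq L^d/N$ of them. Let $\Omega_{k+1}$ be the union of the open cubes of side $(1-1/N)/L$ centered at the remaining points of $Z_0\cup Z_1$. Then \eqref{ind} holds.

The set $\Omega_{k+1}$ is again a packing. Indeed, suppose that points of the cubes centered at $z$ and $z'$ differ by $Mj$, with $0\neq j\in\Z^d$. Then $|j|\lesssim N^2$, so
\[|z-z'-M'j|_\infty\leq(1-N^{-1}+CN^{-2})/L<1/L.\]
This forces $z-z'=M'j$, which cannot happen in a matching. The same argument applies to $\Z^d$, and the induction is complete.

Now let $f_k=\one_{\Omega_{k+1}}-\one_{\Omega_k}$ for $k>k_0$. By \eqref{ind}, we have $\|f_k\|_2^2\lesssim1/N_k$ and $\int|x||f_k|^2\lesssim2^k$. Counting faces of cubes gives $\|f_k(\cdot+h)-f_k\|_2^2\lesssim L_{k+1}|h|$. Also
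\[L_{k+1}\leq\prod_{j\leq k+1}N_j^{4d^2+1}\leq N_k^{16d^2+4}.\]
H\"older's inequality and \eqref{sob} then yield
\[\|f_k\|_{p,q}^2\lesssim_pN_k^{-1+p(16d^2+5)}+2^{kq}N_k^{q-1}.\]
So $\one_{\Omega_k}$ converges in $\HH_{p,q}$ for the stated exponents. The limit is the indicator of a set $\Omega$ of measure one which is a packing up to a null set, and hence a common fundamental domain. \qed

\medskip
Along a rational shear, the domain can be corrected much more cheaply. Call a set \emph{elementary} if it is a finite union of cubes $z+[0,1/L)^d$ with $z\in L^{-1}\Z^d$, for some integer $L$.

\begin{lemma}\label{step}
Let $M\in\SL_d(\Q)$. Then $\Z^d$ and $M\Z^d$ have an elementary common fundamental domain. Let $\Omega$ be any such domain, let $R$ be a rational matrix with $R^2=0$, and put $M_Q=(I-R/Q)M$ for positive integers $Q$. Then $\Z^d$ and $M_Q\Z^d$ have elementary common fundamental domains $\Omega_Q$ such that
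\[\|\one_{\Omega_Q}-\one_\Omega\|_{p,p}^2\lesssim Q^{p-1}\qquad(0<p<1),\]
with a constant independent of $Q$.
\end{lemma}

\noindent\textbf{Proof.} Suppose that $\Gamma_1,\Gamma_2\subset G=L^{-1}\Z^d$ both have covolume one and contain $L\Z^d$. Then every matching extends to a perfect matching by adding edges in $[0,L)^d$. To see this, note that each coset of $\Gamma_1+\Gamma_2$ contains equally many vertices of the two classes, hence equally many uncovered ones. Any two of its vertices from different classes are joined by an edge, which can be reduced modulo $L\Z^d$. The cubes $z+[0,1/L)^d$ over a perfect matching form a common fundamental domain. Starting from the empty matching, we obtain the first assertion.

For the second, note that $M_Q^{-1}=M^{-1}(I+R/Q)$. There is thus an integer $c$, independent of $Q$, such that for $L=cQ$ the matrices $LM_Q$ and $LM_Q^{-1}$ are integral and $\Omega$ is a union of cubes of the grid $G$. We take $\Gamma_1=\Z^d$ and $\Gamma_2=M_Q\Z^d$.

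If $z,z'\in G\cap\Omega$ and $z-z'=M_Qj$ with $0\neq j\in\Z^d$, then $|j|\lesssim1$. The point $z-Mj$ lies outside $\Omega$ and within $O(1/Q)$ of $z'$. So deleting the $O(Q^{d-1})$ points of $G\cap\Omega$ within distance $C/Q$ of $\partial\Omega$ leaves a matching. We extend it to a perfect one by adding the same number of points in $[0,L)^d$, and let $\Omega_Q$ be the resulting domain.

The function $f=\one_{\Omega_Q}-\one_\Omega$ is supported on $O(Q^{d-1})$ cubes of side $1/L$, all lying in $\{|x|\lesssim Q\}$. Hence $\|f\|_2^2\lesssim1/Q$, $\int|x|^p|f|^2\lesssim Q^{p-1}$ and $\|f(\cdot+h)-f\|_2^2\lesssim|h|$. The lemma follows from \eqref{sob}. \qed

\medskip
We can now prove Theorem \ref{sharp}(3). Let $U_0$ be a compact neighborhood of a rational pair $(M_0,B_0)$, and let $\Omega_0$ be an elementary common fundamental domain for $M_0$. Suppose that we have chosen a rational pair $(M_{j-1},B_{j-1})$, a compact neighborhood $U_{j-1}$ of it, and an elementary domain $\Omega_{j-1}$.

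Apply Proposition \ref{shear} to $\K_j$ and $\Lambda_{M_{j-1},B_{j-1}}$. Choose a small rational $\eps>0$, then a rational $\beta$ close to $\sqrt2$, and finally $\eta=1/Q$ with $Q$ a large integer. Formula \eqref{param} produces a rational pair $(M_j,B_j)\notin E_j$ in the interior of $U_{j-1}$. If $Q$ is large enough, Lemma \ref{step} with $R=u_\beta v_\beta^T$ also provides an elementary domain $\Omega_j$ for $M_j$ with
\[\|\one_{\Omega_j}-\one_{\Omega_{j-1}}\|_{p_j,p_j}\leq2^{-j},\qquad p_j=\frac j{j+1}.\]
Since $E_j$ is closed, we may choose a compact neighborhood $U_j\subset U_{j-1}\setminus E_j$ of $(M_j,B_j)$ of diameter at most $2^{-j}$.

The pairs converge to some $(M,B)\in U_0$ lying in no $E_j$, so \eqref{cover} applies to $\Lambda_{M,B}$. The windows $\one_{\Omega_j}$ converge in $\HH_{p,q}$ for all $p,q<1$. By \eqref{onb}, their limit generates an orthonormal system over $\Lambda_{M,B}$, and this is a basis by Proposition \ref{dual}. As $U_0$ can be taken inside any given nonempty open set, the theorem is proved.

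\section{Remarks}

\begin{enumerate}
\item Both values $\frac12$ and $1$ of $s(\Lambda)$ occur among symplectically irrational lattices. The lattices of Theorem \ref{sharp}(3) are irrational by Theorem \ref{CP}. For the value $1$, take $M=I$ and $B=\theta e_1e_2^T$ with $\theta$ irrational, and let $g=h\otimes\cdots\otimes h$ with $h$ an orthonormal window from Theorem \ref{line}. Then
\[A_g(k,Bk+l)=A_h(k_1,l_1+\theta k_2)\prod_{i\geq2}A_h(k_i,l_i),\]
which vanishes unless $k=l=0$. So any classification in the irrational case must involve finer arithmetic than rationality.

\item The shear by $J$ leads out of the class of separable lattices $\Lambda_{M,0}$, but it is unnecessary for windows with a second moment. If $|x|g\in L^2$, then $\Phi(x,\cdot)\in H^1(\T^d)$ for almost every $x$. The matrices $Y_m=\Phi^*\partial_{y_m}\Phi$ are skew-Hermitian, and so
\[\partial_{y_1}\tr Y_2-\partial_{y_2}\tr Y_1=\tr(Y_1^*Y_2-Y_2^*Y_1)=0.\]
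Thus $W_1$ and $W_2$ are independent of $(y_1,y_2)$, which is the only use we made of \eqref{II}. Bounds on the second moment survive both Lemma \ref{polar} and $L^2$ limits. Our proof with $\eps=0$ therefore shows that, for a residual set of $M$, no window in $\HH_{p,2}$ with $p>0$ generates a frame over $\Z^d\times M^{-T}\Z^d$.

\item In the notation of modulation spaces, $\HH_{2s,2s}=M^2_s$. For $2\leq\rho<\infty$, a symplectically rational $\Lambda\in\Lat$ admits a window in $M^\rho_s\cap L^2$ exactly when $s<d+1-2d/\rho$ \cite{cp}. By H\"older's inequality and Theorem \ref{main}, a generic lattice admits none once $s>d+\frac12-2d/\rho$.

\item We have not computed $s(\Lambda)$ for every lattice. In particular, we do not know whether $s(\Lambda)\geq\frac12$ always holds, or what happens at the endpoint $\max(p,q)=1$.

\item The augmenting paths in Proposition \ref{every} are a standard tool of matching theory \cite{lp}, used for measurable matchings in \cite{el}. The successive rational approximations that prove Theorem \ref{sharp}(3) are in the spirit of the Anosov--Katok method \cite{ak}.
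\end{enumerate}

\end{document}
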